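\documentclass{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\odd}{odd}
\DeclareMathOperator{\fin}{fin}

\begin{document}
\title{Tutte Sets and Measurable Perfect Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{graphings, measurable matchings, Tutte set, blossom forest}
\subjclass[2020]{05C70, 03E15, 37A20}

\begin{abstract}
A graphing satisfies the \emph{strict Tutte condition} with constant
$c<1$ when deleting a set of vertices of measure $t$ always leaves odd
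components of density at most $ct$. Higgins, Spaas and Tenenbaum
raised the question whether this condition yields a measurable perfect
matching. We prove that it does, for every $c<1$, when the components
of the graphing are uniformly nonamenable. Without a geometric
hypothesis the answer is negative: there are two-ended counterexamples
for every $c>0$. For $c<1/7$ we prove that two-ended components are the
only obstacle. Neither theorem assumes regularity, hyperfiniteness or a
spectral gap. As an application, every free measure-preserving action
of a nonamenable group has a measurable perfect matching with respect
to each finite generating set whose Cayley graph is not bipartite. The
proofs extract Tutte sets from blossom forests.
\end{abstract}
\maketitle

\section{Introduction and Summary}\label{s1}

Let $\G=(X,E,\mu)$ be a \emph{graphing}: a simple Borel graph, with
degrees at most $d$, on a standard probability space $(X,\mu)$, such
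that every Borel partial bijection that moves each vertex within its
component preserves $\mu$. For a Borel matching $M$, let $\eps(M)$ be
the measure of the set of vertices exposed by $M$. A \emph{measurable
perfect matching} is a Borel matching with $\eps(M)=0$.

Let $\B$ be a Borel family of finite nonempty sets, each contained in a
component of $\G$. The \emph{density} of $\B$, and the \emph{total} of
a Borel function $f$ on $\B$, are
\[
\mu(\B)=\int_X\sum_{v\in B\in\B}\frac{1}{\#B}\,d\mu(v),\qquad
f(\B)=\int_X\sum_{v\in B\in\B}\frac{f(B)}{\#B}\,d\mu(v).
\]
This notation applies in particular to sets of vertices and sets of
edges. For a Borel set $A\subseteq X$, let $\odd(A)$ be the density of
the finite components of $\G-A$ that have odd size. Given $0<c<1$, we
call $\G$ \emph{$c$-Tutte} when
\[
\odd(A)\le c\,\mu(A)\qquad\text{for all Borel }A\subseteq X.
\]

With $c=1$ this would be the condition of Tutte \cite{T}, which
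characterizes the finite graphs that have a perfect matching. For
graphings it is necessary but not sufficient, as shown by the
$2$-regular example of Laczkovich \cite{La} and the acyclic
$d$-regular examples of Kun \cite{K}. Two known results suggest that a
strict inequality may suffice.

\textbf{(a)} Lyons and Nazarov \cite{LN} proved a measurable Hall
theorem: a graphing without odd cycles has a measurable perfect
matching if Hall's condition holds with a fixed factor to spare.
Cs\'oka and Lippner \cite{CL} allowed odd cycles, for $d$-regular
graphings that are expanders in measure and whose nontrivial odd cuts
have more than $d$ edges.

\textbf{(b)} Kastner and Lyons \cite{KL} showed that a strengthened
Tutte condition yields a perfect matching on a comeager set.

Higgins, Spaas and Tenenbaum \cite[Section~7]{HST} introduced the
\emph{strict measurable Tutte condition}, that $\G$ is $c$-Tutte for
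some $c<1$, and derived it from a spectral hypothesis. They left open
whether it implies the existence of a measurable perfect matching, and
noted that they knew neither a counterexample nor any measurable
version of Tutte's theorem. In full generality the implication fails,
because of the parity obstruction that underlies Laczkovich's example.

\begin{example}\label{ex}
Let $\omega$ be irrational and $r\ge2$. On $\mathbb R/\mathbb Z$ join
$v$ to $v\pm\omega,\dots,v\pm r\omega$. If $v$ is the last vertex, in
the order of its orbit, of a finite component of $\G-A$, then
$v+\omega,\dots,v+r\omega$ all lie in $A$. Different components give
disjoint runs, so $\G$ is $(1/r)$-Tutte. Suppose that $M$ is a
measurable perfect matching, and let $f(v)$ be the parity of the number
of edges of $M$ leaving $\{v+i\omega:i\le0\}$. Then
$f(v+\omega)\ne f(v)$ almost everywhere. This contradicts the
ergodicity of the rotation by $2\omega$.
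\end{example}

Our main results are two measurable Tutte theorems. Their common tool
is the approach to alternating reachability taken by Bhattacharya,
Peled and Srinivasan \cite{BPS}, following Edmonds \cite{E1}: a blossom
forest either can be extended, or has a breakthrough, or has a Tutte
set as its set of inner vertices. Section~\ref{s2} gives a version of
these forests in which all available extensions are made at once.

Call $\G$ \emph{uniformly nonamenable} when there is $h>0$ such that at
least $h\,\#S$ edges leave every finite set $S$ of vertices. In
Section~\ref{s3} we prove that \emph{a uniformly nonamenable graphing
that is $c$-Tutte for some $c<1$ has a measurable perfect matching}
(Theorem~\ref{main1}). We deduce that a graphing has a measurable
perfect matching whenever its components are copies of a nonamenable,
nonbipartite vertex-transitive graph (Corollary~\ref{trans}). For such
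graphings this removes the expansion hypothesis of \cite{CL}.

In Section~\ref{s4} we superpose the Tutte sets of successive blossom
forests, and obtain an approximate duality theorem for matchings of
minimum cost in an arbitrary graphing. Section~\ref{s5} uses it to
prove that \emph{a $c$-Tutte graphing with $c<1/7$ has a measurable
perfect matching if almost none of its components has exactly two
ends} (Theorem~\ref{main2}). By Example~\ref{ex}, the hypothesis on
ends cannot be dropped for any $c$. Two-ended components play the same
role in the work of Bowen, Kun and Sabok \cite{BKS} on hyperfinite
bipartite graphings. We do not know whether $1/7$ can be replaced by
$1$ in this second theorem.

Here are the conventions used below. Invariant null sets are discarded
without comment. Since $\mu$ is preserved, densities and totals obey
the usual rules of double counting; this is the \emph{mass transport
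principle}. Choices among finitely many alternatives are made with a
fixed Borel linear order. A Borel family of finite subsets of
components has a Borel maximal disjoint subfamily
\cite[Lemma~7.3]{KM}. The set of edges with exactly one endpoint in $S$
is denoted by $\delta(S)$. A path is \emph{alternating} when its edges
lie alternately outside and inside the matching, and \emph{augmenting}
when in addition it is finite and joins two distinct exposed vertices.
To \emph{flip} a path is to take the symmetric difference of the
matching with its edge set. We write $P*Q$ for the concatenation of
paths and $P^R$ for the reverse of $P$.

\section{Blossom Forests in a Locally Finite Graph}\label{s2}

Throughout this section $G$ is a locally finite graph, possibly with
parallel edges, and $M$ is a matching in $G$.

\begin{definition}\label{dbf}
A \emph{blossom forest} is a rooted forest whose nodes are pairwise
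disjoint sets of vertices of $G$, subject to the conditions below.
Nodes at even depth and their vertices are called \emph{outer}, and
the other nodes and their vertices are called \emph{inner}.
\begin{enumerate}
\item[(i)] Each outer node has a vertex called its \emph{base}, and $M$
matches the remaining vertices of the node among themselves. The bases
of the roots are exactly the exposed vertices.
\item[(ii)] Each inner node is a single vertex. It has exactly one
child, and it is matched to the base of that child.
\item[(iii)] Each outer vertex $v$ is equipped with an alternating path
$P(v)$ of even length from the base of its root to $v$. This path runs
in order through the nodes on the tree path from the root to the node
of $v$, and uses no other vertices.
\end{enumerate}
\end{definition}

The path $P(v)$ reaches each inner vertex by an edge outside $M$, so it
enters each outer node at its base. Hence every vertex of an outer node
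is joined to the base by an alternating path of even length inside the
node. In particular, outer nodes are connected. The finite ones have
odd size by (i).

A \emph{breakthrough} is an edge $uv$ between outer vertices of
different trees. Such an edge is not in $M$, and $P(u)*uv*P(v)^R$ is an
augmenting path.

Let $F$ be a blossom forest with finite trees and no breakthrough, and
let $O$ be its set of outer vertices. A \emph{round} consists of the
following two operations.

\emph{Shrinking.} For every edge of $G$ between two different outer
nodes, mark the tree edges on the path between these nodes. Then
replace each connected component of marked tree edges by one node, the
union of its nodes.

\emph{Growing.} Consider every edge of $M$ outside the forest that has
an endpoint adjacent to $O$. Choose such an endpoint $w$ and a neighbor
$v\in O$ of $w$, and let $w'$ be the partner of $w$. Attach $\{w\}$ as
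a child of the node containing $v$, and $\{w'\}$ as the child of
$\{w\}$.

\begin{lemma}\label{round}
A round produces a blossom forest $F'$ with finite trees, in which the
vertices of $O$ are still outer and keep their paths. Moreover:
\begin{enumerate}
\item[(i)] every neighbor of a vertex of $O$ lies in $F'$;
\item[(ii)] adjacent vertices of $O$ lie in the same node of $F'$;
\item[(iii)] the path of a new outer vertex either extends a path of
$F$ by two vertices, or has all its vertices on two paths of $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
An inner node is incident with exactly two tree edges and is not an end
of a marked path. So both of these edges are marked or neither is.
Consequently the top node of a marked component is outer, and its other
nodes come in pairs, each an inner node with its child. We take the
base of the top node as the base of the union. Conditions (i) and (ii)
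of Definition~\ref{dbf} then hold, and (iii) still holds for the
vertices of $O$.

Let $a$ be an inner vertex on the tree path marked because of an edge
$uv$. Then $\{a\}$ is an ancestor of the node of exactly one of $u$ and
$v$, say $v$. Let $Q$ be the part of $P(v)$ from $a$ to $v$. It begins
and ends with an edge of $M$. It lies in $\{a\}$ and its descendants,
so it is disjoint from $P(u)$. Since $u$ and $Q$ lie in the new node
containing $a$, we may take $P(a)=P(u)*uv*Q^R$. For a vertex $w'$ added
by growing, we take $P(w')=P(v)*vw*ww'$. Thus $F'$ is a blossom forest
and (iii) holds.

A vertex outside $F$ is matched to another vertex outside $F$, so
growing ensures (i). Adjacent vertices of $O$ lie in the same tree, so
shrinking ensures (ii).
\end{proof}

\begin{lemma}\label{limit}
If $M$ has no augmenting path, there is a blossom forest, possibly with
infinite nodes, in which every edge leaving an outer node ends at an
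inner vertex.
\end{lemma}

\begin{proof}
Start with the exposed vertices as one-node trees. No breakthrough can
occur, so we may perform infinitely many rounds. Define the outer nodes
of the limit as the unions of the increasing sequences of outer nodes,
and its inner vertices as those that remain inner forever. For an outer
vertex $v$, the finite path $P(v)$ never changes and its partition by
nodes only gets coarser. So the tree path to $v$ and the bases on it
stabilize, and the conditions of Definition~\ref{dbf} pass to the
limit. The assertion about edges follows from Lemma~\ref{round}(i)
and (ii).
\end{proof}

All choices in a round are among finitely many alternatives. Hence
these constructions are Borel when $G$, $M$ and the initial forest are.

\section{Perfect Matchings in Nonamenable Graphings}\label{s3}

In this section $\G$ is $c$-Tutte for some $c<1$, and
$\#\delta(S)\ge h\,\#S$ for all finite $S$, where $h>0$. Put
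\[
\lambda=1+\frac{h(1-c)}{2d},\qquad \alpha=\log_2\lambda>0 .
\]
We shall see that a round multiplies the measure of the outer vertices
by at least $\lambda$. It may also double the lengths of the paths,
which is a much faster rate. We overcome this by starting from a forest
that is already large. Since a path cannot repeat a vertex, only the
vertices added later are subject to doubling.

\begin{lemma}\label{growth}
Let $k\ge1$ be an integer, and let $M$ be a Borel matching with no
augmenting path of length at most $4k$. Let $F_0$ be a Borel blossom
forest in which each tree contains at most $k$ vertices of $\G$. Then
the outer vertices of $F_0$ have measure at most $k^{-\alpha}$.
\end{lemma}

\begin{proof}
Let $F_r$ be the forest after $r$ rounds, and let $O_r$ and $I_r$ be its
sets of outer and inner vertices. A path $P(v)$ of $F_r$ stays in one
tree, so it has at most $k$ vertices in $F_0$. By
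Lemma~\ref{round}(iii) and induction, it has at most $2^r$ other
vertices. If $2^r\le k$, a breakthrough in $F_r$ would therefore give
an augmenting path with at most $4k$ vertices. So $F_{r+1}$ is defined
whenever $2^r\le k$.

Fix such an $r$, and put
\[
D=O_{r+1}-O_r,\qquad A=I_{r+1}\cup D .
\]
By Lemma~\ref{round}(i), $O_r$ is a union of components of $\G-A$. By
Lemma~\ref{round}(ii), each of these components lies in one node of
$F_{r+1}$, and so is finite. Counting the edges that leave them gives
\begin{equation}\label{e1}
h\,\mu(O_r)\le d\,\mu(A).
\end{equation}
An outer node of $F_{r+1}$ that misses $D$ is a connected subset of
$O_r$, and hence is an odd component of $\G-A$. The outer nodes have
density at least $\mu(I_{r+1})$, since each inner node has a child.
Those that meet $D$ have density at most $\mu(D)$. Therefore
\begin{equation}\label{e2}
\mu(A)-2\mu(D)=\mu(I_{r+1})-\mu(D)\le\odd(A)\le c\,\mu(A).
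\end{equation}
From (\ref{e1}) and (\ref{e2}) we get $\mu(D)\ge(\lambda-1)\mu(O_r)$,
that is, $\mu(O_{r+1})\ge\lambda\,\mu(O_r)$. This holds for
$r=0,\dots,\lfloor\log_2k\rfloor$, so
$1\ge\lambda^{\log_2k}\mu(O_0)=k^{\alpha}\mu(O_0)$.
\end{proof}

We use the following result of Elek and Lippner
\cite[Proposition~1.1]{EL}. They obtain $M'$ by repeatedly flipping
augmenting paths of length at most $\ell$. The bound on the measure
follows because an exposed vertex is an end of at most one flipped
path.

\begin{lemma}[Elek and Lippner]\label{el}
For every Borel matching $M$ and every $\ell$, there is a Borel
matching $M'$ with no augmenting path of length at most $\ell$, such
that the vertices at which $M$ and $M'$ differ have measure at most
$(\ell+1)\eps(M)$.
\end{lemma}

The large initial forest comes from comparing $M$ with a better
matching, as in Hopcroft and Karp \cite{HK}.

\begin{thm}\label{decay}
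If a Borel matching $M$ has no augmenting path of length at most $4k$,
then $\eps(M)\le2k^{-1-\alpha}$.
\end{thm}

\begin{proof}
Lemma~\ref{growth}, applied to the forest consisting of the exposed
vertices alone, gives the weaker bound $k^{-\alpha}$ for every matching
as in the statement. Together with Lemma~\ref{el}, this shows that
there are Borel matchings $N$ with $\eps(N)$ arbitrarily small. Fix
one.

Let $u$ be exposed by $M$. Its component in $M\mathbin{\triangle}N$ is
an alternating path that starts at $u$, possibly trivial or infinite.
The vertices $u$ for which this path ends at a vertex exposed by $N$
have measure at most $\eps(N)$. For every other $u$ the path is
infinite or augmenting, so its length exceeds $4k$. Keep its first
$2\lceil k/2\rceil-1$ vertices.

These initial segments are disjoint. Regard each one as a tree with
singleton nodes, and add the remaining exposed vertices as one-node
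trees. The result is a blossom forest as in Lemma~\ref{growth}. Each
segment has at least $k/2$ outer vertices, so
\[
\frac k2\,\bigl(\eps(M)-\eps(N)\bigr)\le k^{-\alpha}.
\]
Now let $\eps(N)$ tend to $0$.
\end{proof}

\begin{thm}\label{main1}
A uniformly nonamenable graphing that is $c$-Tutte for some $c<1$ has a
measurable perfect matching.
\end{thm}

\begin{proof}
We pass to the limit as in \cite{LN}. Let $M_{-1}=\emptyset$, and
obtain $M_j$ from $M_{j-1}$ by Lemma~\ref{el} with $\ell=4\cdot2^j$. By
Theorem~\ref{decay}, $\eps(M_j)\le2\cdot2^{-(1+\alpha)j}$. So $M_j$ and
$M_{j+1}$ differ on a set of measure $O(2^{-\alpha j})$. By the
Borel--Cantelli lemma, almost every vertex is matched to the same
partner for all large $j$.
\end{proof}

\begin{cor}\label{trans}
Let $G$ be a connected, locally finite, vertex-transitive graph that is
nonamenable and not bipartite. Every graphing whose components are
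isomorphic to $G$ has a measurable perfect matching. In particular this
holds for the graphing of any free measure-preserving action of a
nonamenable group on a standard probability space, with respect to a
finite generating set whose Cayley graph is not bipartite.
\end{cor}

\begin{proof}
Let $d$ be the degree of $G$, so $d\ge3$. Cs\'oka and Lippner
\cite[Section~2]{CL} show that either every vertex of $G$ lies in a
unique $d$-clique, or $\#\delta(S)\ge d+1$ for every finite $S$ with
$\#S\ge2$. In the first case the edges between different cliques form a
Borel perfect matching. In the second case we verify the strict Tutte
condition.

Given $A$, let $s$ be the density of the isolated vertices of $\G-A$
and $t$ the density of its other odd components. Call a pair $(a,e)$
\emph{exceptional} when $a\in A$ and $e$ joins $a$ to a vertex other
than an isolated vertex of $\G-A$. Let $\beta$ be the density of these
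pairs. Then $d\mu(A)=ds+\beta$ and $(d+1)t\le\beta$, so
\[
\odd(A)=s+t\le\mu(A)-\frac{\beta}{d(d+1)} .
\]
There is an odd number $g$ such that every vertex lies on a cycle of
length $g$. Such a cycle cannot alternate between $A$ and isolated
vertices of $\G-A$. So if it meets $A$, it contains an exceptional
pair. Hence $\mu(A)\le d^{g}\beta$, and Theorem~\ref{main1} applies.
\end{proof}

\begin{remark}
Odd cycles are essential in Corollary~\ref{trans}: by \cite{K}, its
conclusion fails for regular trees. The argument of \cite{CL} gives a
faster decay than Theorem~\ref{decay}, but it requires all measurable
sets to expand. That holds for Bernoulli shifts of nonamenable groups
and fails for actions with almost invariant sets. In (\ref{e1}) we use
only the expansion of finite sets.
\end{remark}

\section{Weighted Tutte Sets}\label{s4}

In this section $\G$ is an arbitrary graphing. We describe the
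obstruction to finding a nearly perfect matching close to a given
matching. A family of sets is \emph{laminar} when any two members are
disjoint or nested.

\begin{definition}
A \emph{weighted Tutte set} is a Borel triple $(a,\LL,z)$ such that
\begin{enumerate}
\item[(i)] $\LL$ is a laminar family of finite connected sets of odd
size, with a bounded number of members through each vertex;
\item[(ii)] $a:X\to[0,\infty)$ and $z:\LL\to(0,\infty)$ are bounded;
\item[(iii)] each member of $\LL$ contains a vertex $v$ with $a(v)=0$.
\end{enumerate}
Its \emph{value} is $z(\LL)-a(X)$. Let $\rho(u,v)$ be the sum of $z(B)$
over the members $B$ that contain exactly one of $u$ and $v$. Given a
bounded Borel function $w:E\to[0,\infty)$, we call the triple
\emph{$w$-feasible} when
\[
\rho(u,v)\le a(u)+a(v)+w(uv)\qquad\text{for all }uv\in E.
\]
\end{definition}

For instance, $a=1_A$ together with the odd components of $\G-A$, each
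of weight $1$, is $0$-feasible and has value $\odd(A)-\mu(A)$.

The next proof runs the weighted matching algorithm of Edmonds
\cite{E2} in a graphing. We relax its optimality conditions in the
manner of Gabow and Tarjan \cite{GT} and Duan and Pettie \cite{DP}, so
that one maximal family of augmenting paths suffices at each stage.

\begin{thm}\label{dual}
Let $M$ be a Borel matching, let $\gamma>0$, and let $K$ be a positive
integer. There are a Borel matching $N$ and a
$(1_{E-M}+\gamma)$-feasible weighted Tutte set $(a,\LL,z)$ with
\[
\mu(N-M)+K\eps(N)\le z(\LL)-a(X)+\gamma .
\]
\end{thm}

\begin{proof}
Fix an integer $q\ge2/\gamma$. We maintain a matching $N$, a function
$y:X\to\mathbb Z$, and a laminar family $\B$ of finite connected sets of
odd size at least $3$, called \emph{blossoms}, with positive integer
weights $\zeta$. The \emph{excess} of an edge $e=uv$ is
\[
x(e)=y(u)+y(v)+\sum_{B\in\B:\ e\in\delta(B)}\zeta(B)-q\,1_{E-M}(e).
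\]
Say that a matching \emph{fills} $B$ when its edges inside $B$ cover all
but one vertex of $B$. After $t$ stages the following will hold.
\begin{enumerate}
\item[(a)] $x(e)\le2$ for all $e\in E$, and $x(e)\ge-1$ for all $e\in N$.
\item[(b)] $N$ fills every blossom.
\item[(c)] For every blossom $B$ and every $v\in B$, some matching
covers exactly $B-v$, fills all blossoms contained in $B$, and uses
only edges of excess at least $-1$.
\item[(d)] $y(u)+\sum_{B\ni u}\zeta(B)=t$ for every $u$ exposed by $N$.
\end{enumerate}
For $t=0$ take $N=\emptyset$, $y=0$ and $\B=\emptyset$.

A \emph{unit} is a maximal blossom or a vertex in no blossom. Its
\emph{variable} is its value of $\zeta$ or of $y$, respectively. An
edge $e$ between different units is \emph{eligible} when either
$e\notin N$ and $x(e)\ge1$, or $e\in N$ and $x(e)\le0$. Form a locally
finite graph $H$ from the units and the eligible edges, with the
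matching induced by $N$. To each unit that is left by an ineligible
edge of $N$, attach a new pendant \emph{dummy} vertex, and match the
two. The exposed vertices of $H$ are then the units containing a vertex
exposed by $N$. A unit with a dummy lies on no augmenting path and is
outer in no blossom forest. A stage has three steps.

\textbf{Step 1.} Flip a Borel maximal family of disjoint augmenting
paths of $H$, and rematch the blossoms on these paths by (c). This
preserves (a)--(d). Rebuild $H$. The edges that entered $N$ between
units have excess at least $1$, so all units on the flipped paths now
have dummies. By maximality, the new graph $H$ has no augmenting path.

\textbf{Step 2.} Take the blossom forest of $H$ given by
Lemma~\ref{limit}. A dummy can appear in it only as an outer node by
itself. Each outer node has a single base, so by mass transport almost
all outer nodes are finite. Turn each outer node with several units
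into a new blossom, for the moment of weight $0$. It satisfies (b). To
verify (c) for a vertex $v$, flip an even alternating path inside the
node from the base to the unit of $v$, and apply (c) within the units.
Each edge used between units is eligible or belongs to $N$, so it has
excess at least $-1$.

\textbf{Step 3.} Every node other than a dummy is now a unit. Add $1$
to the variable of each outer unit and subtract $1$ from the variable
of each inner unit. Then remove from $\B$ the blossoms of weight $0$.

Step 3 does not change the excess of an edge inside a unit, so (c)
persists. Exposed vertices lie in roots, so (d) holds with $t+1$ in
place of $t$. The excess of an edge between units changes by the number
of its outer ends minus the number of its inner ends. We check (a) for
the four kinds of such edges. An eligible edge outside $N$ does not
gain, by Lemma~\ref{limit}. An ineligible edge outside $N$ had excess
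at most $0$ and gains at most $2$. An eligible edge of $N$ either joins
an inner unit to its child or misses the forest, so it is unchanged. An
ineligible edge of $N$ had excess at least $1$ and has no outer end, so
it does not gain and it loses at most $2$. Thus (a) persists.

Stop after $t=Kq$ stages. By (b), a blossom either contains no exposed
vertex and is left by exactly one edge of $N$, or contains exactly one
exposed vertex and is left by none. Totalling $x(e)\ge-1$ over $N$ and
using (d), we get
\[
y(X)+\zeta(\B)-Kq\,\eps(N)-q\,\mu(N-M)\ge-\mu(N)\ge-1 .
\]
Let $a=\max(-y,0)/q$. Let $\LL$ consist of the blossoms, with weights
$\zeta/q$, and the singletons $\{v\}$ with $y(v)>0$, with weights
$y(v)/q$. The last display gives the required inequality, and (a) gives
feasibility. The boundedness conditions hold because there were
finitely many stages. Finally, by (c) a minimal blossom contains an
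edge $uv$ with $y(u)+y(v)\ge x(uv)\ge-1$. One of the integers $y(u)$,
$y(v)$ is then nonnegative, so $a$ vanishes there.
\end{proof}

\section{Graphings without Two-Ended Components}\label{s5}

In this section $\G$ is $c$-Tutte with $c<1/7$, so that
\[
\theta=\frac{6c}{1-c}<1 .
\]
Let $\fin(A)$ be the density of all finite components of $\G-A$. Adding
to $A$ one vertex from each even component leaves an odd component
inside each finite one. Hence $\fin(A)\le c(\mu(A)+\fin(A))$, that is,
\begin{equation}\label{tough}
\fin(A)\le\frac{\theta}{6}\,\mu(A).
\end{equation}
In particular, we may assume that all components of $\G$ are infinite.
Our first lemma extends the strict Tutte condition to weighted Tutte
sets.

\begin{lemma}\label{ineq}
Every $w$-feasible weighted Tutte set satisfies
$z(\LL)\le\theta\,a(X)+6\,w(E)$.
\end{lemma}

\begin{proof}
Put $b(v)=a(v)+\sum_{e\ni v}w(e)$. Then $b(X)=a(X)+2w(E)$, and
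$\rho(u,v)\le b(u)+b(v)$ for every edge $uv$. Adjoin a point $\infty$
that lies in no member of $\LL$. The function $\rho$ is a pseudometric
on $X\cup\{\infty\}$.

Order the vertices by increasing $b$, breaking ties by the Borel order,
and put $\infty$ first. We declare $\infty$ to be a \emph{center}, and a
vertex $v$ to be a center when no earlier center lies within distance
$2b(v)$ of $v$. This is a legitimate Borel definition. Indeed, if
$\rho(v,\infty)\le2b(v)$, then $v$ is not a center; otherwise all
points within distance $2b(v)$ lie in the maximal member of $\LL$
containing $v$, which is finite. Let $Z$ be the set of centers in $X$.
For each vertex $v$ choose a center $\pi(v)$, not later than $v$, with
$\rho(v,\pi(v))\le2b(v)$, taking $\pi(v)=v$ for $v\in Z$.

No two vertices of $Z$ are adjacent, since the later one would have
been rejected. Also,
\begin{equation}\label{nbr}
b(v)\le3b(u)\qquad\text{whenever $v\in Z$ and $uv\in E$}.
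\end{equation}
Otherwise $\pi(u)$ would be earlier than $v$, at distance at most
$b(v)+3b(u)\le2b(v)$ from it.

A member of $\LL$ that misses $Z$ contains a vertex $v$ with $a(v)=0$,
and it separates $v$ from $\pi(v)$. So these members have total weight
at most $2b(\{a=0\})\le4w(E)$.

Assign each other member $B$ to the center $v\in B$ that minimizes
$\rho(v,\infty)$, breaking ties by the Borel order. Let $\ell(v)$ be the
sum of the weights assigned to $v$. When $\ell(v)>0$, let $B_v$ be the
largest member assigned to $v$. The members assigned to $v$ are exactly
those with $v\in B\subseteq B_v$. By the choice of $v$, for any center
$v'\in B_v$ the members with $v'\in B\subseteq B_v$ weigh at least
$\ell(v)$ together. Thus every center in $B_v$ is at distance at least
$\ell(v)$ from every point outside $B_v$.

Fix $\tau>0$ and let $A=\{b>\tau\}-Z$. Every vertex $u\notin A$
satisfies $\rho(u,\pi(u))\le2\tau$. Every edge $uu'$ of $\G-A$ satisfies
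$\rho(\pi(u),\pi(u'))\le6\tau$: the bound is $2\tau+2\tau+2\tau$ if
neither endpoint is a center, and $4\tau+2\tau$ by (\ref{nbr}) if one
is. Suppose that $\ell(v)>6\tau$. Along a path of $\G-A$ starting at
$v$, the centers $\pi(u)$ cannot leave $B_v$, and therefore neither can
the vertices $u$. So the component of $v$ in $\G-A$ lies in $B_v$ and is
finite. Two such centers $v\ne v'$ lie in different components. For
otherwise $B_v$ and $B_{v'}$ would each contain both $v$ and $v'$, and
each of the two centers would be preferred to the other. By
(\ref{tough}),
\[
\mu(\{v\in Z:\ell(v)>6\tau\})\le\fin(A)\le\frac{\theta}{6}\,\mu(\{b>\tau\}).
\]
Integrating over $\tau$ gives $\ell(Z)\le\theta\,b(X)$. Hence
$z(\LL)\le\theta\,a(X)+(2\theta+4)w(E)$.
\end{proof}

From now on we also assume that almost no component of $\G$ has exactly
two ends. Let $R(m,L)$ be the set of edges $e$ with the following
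property: for some finite connected set $B$ with $\#B\ge L$ and
$\#\delta(B)\le m$, the edge $e$ joins $B$ to a component of $\G-B$ with
at least $L$ vertices.

\begin{lemma}\label{rare}
For each $m$, we have $\mu(R(m,L))\to0$ as $L\to\infty$.
\end{lemma}

\begin{proof}
The sets $R(m,L)$ decrease with $L$. Let $uv$ belong to all of them.
After naming the endpoints suitably, we have finite connected sets
$B_n\ni u$ with $\#\delta(B_n)\le m$, and components $C_n\ni v$ of
$\G-B_n$, both of size at least $n$. Pass to a subsequence along which
they converge pointwise to sets $B$ and $C$. These are disjoint. They
are infinite, by connectedness and local finiteness, and
$\#\delta(B)\le m$. So the component of $uv$ has at least two ends.

There cannot be $m+1$ disjoint rays starting in $B$, since for large
$n$ they would all start in $B_n$ and have to leave it. So $B$ contains
at least one end and at most $m$ ends. As $\delta(B)$ is finite, these
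ends are isolated. But almost no component with three or more ends has
an isolated end \cite[Section~6]{AL}. Hence $\bigcap_LR(m,L)$ is null.
\end{proof}

In the rest of the section, the constants implied by $O(\cdot)$ depend
only on $c$ and $d$.

\begin{lemma}\label{stable}
For every $\gamma\in(0,1)$ there is $\eps_0(\gamma)>0$ with the
following property. If $M$ is a Borel matching with
$\eps(M)\le\eps_0(\gamma)$, then every $(1_{E-M}+\gamma)$-feasible
weighted Tutte set has value at most $O(\gamma)$.
\end{lemma}

\begin{proof}
Let $m=\lceil1/\gamma\rceil$ and $T_0=1$. Given $T_i$, use
Lemma~\ref{rare} to choose a positive integer $L_i$ with
$T_i\,\mu(R(m,L_i))\le\gamma$, and put $T_{i+1}=mL_iT_i/\gamma$. Let
$\eps_0(\gamma)=1/T_m$.

Consider $M$ and $(a,\LL,z)$ as in the statement. We may assume that
the value is nonnegative. Lemma~\ref{ineq} then gives
$(1-\theta)a(X)\le6d$. So $a(X)=O(1)$, and by feasibility
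$\rho(E)=O(1)$. Choose $i<m$ such that the total of $a$ over
$\{T_i<a\le T_{i+1}\}$ is $O(\gamma)$, and write $T=T_i$ and $L=L_i$.

Call a vertex \emph{low} if $a\le T$, \emph{high} if $a>T_{i+1}$, and
\emph{middle} otherwise. An edge has the type of its endpoint with the
larger value of $a$. A low edge has $\rho\le2T+2\le4T$. On a middle
edge, $\rho$ is at most four times the larger value of $a$. Let $Y$ be
the set of high vertices. Since $\mu(Y)\le a(X)/T_{i+1}$, we have
\begin{equation}\label{small}
mLT\bigl(\mu(Y)+\eps(M)\bigr)=O(\gamma).
\end{equation}
We put each $B\in\LL$ into the first of the following five cases that
applies, and bound the total weight in each case.

\textbf{Case (a):} $\#\delta(B)>m$. The total weight is at most
$\rho(E)/m=O(\gamma)$.

\textbf{Case (b):} $\delta(B)$ contains a middle edge, or a low edge of
$R(m,L)$. The total weight is at most the total of $\rho$ over such
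edges. This is $O(\gamma)$ by the choices of $i$ and $L$.

\textbf{Case (c):} all edges of $\delta(B)$ are high. These members,
with the function $a1_Y$, form a weighted Tutte set. It is
$w$-feasible, where $w(uv)=2+(a1_{X-Y})(u)+(a1_{X-Y})(v)$ on high edges
and $w=0$ on all other edges. Separating the low endpoints from the
middle ones, we get $w(E)\le d(T+2)\mu(Y)+O(\gamma)=O(\gamma)$. By
Lemma~\ref{ineq}, the total weight is at most $a(Y)+O(\gamma)$.

In the two remaining cases $\delta(B)$ contains a low edge, so
$z(B)\le4T$.

\textbf{Case (d):} $\#B\ge L$. Let $\widehat B$ be the union of $B$ with
the components of $\G-B$ that have fewer than $L$ vertices. There are
at most $m$ such components. Since (a) and (b) do not apply, all edges
of $\delta(\widehat B)$ are high.

Let $B'$ also belong to this case. If $B\subseteq B'$, then
$\widehat B\subseteq\widehat{B'}$. If $B$ and $B'$ are disjoint, then
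$B'$, being connected and of size at least $L$, misses $\widehat B$;
for the same reason $\widehat B$ then misses $\widehat{B'}$. So the
sets $\widehat B$ form a laminar family, and each of them arises from a
chain of at most $mL+1$ members $B$.

Each $\widehat B$ is a union of finite components of the graph obtained
by deleting the high edges. Each of these components is incident with a
high edge, so they have density at most $2d\mu(Y)$. A laminar family on
$n$ points has fewer than $2n$ nonempty members, so the sets
$\widehat B$ have density at most $4d\mu(Y)$. The total weight is thus
at most $4T(mL+1)\cdot4d\mu(Y)$, which is $O(\gamma)$ by
(\ref{small}).

\textbf{Case (e):} $\#B<L$. The members of this kind through one vertex
weigh at most $4LT$ together. By (\ref{small}), those that contain an
exposed vertex, a high vertex or the partner of a high vertex have
total weight $O(\gamma)$. Every other one, having odd size, is left by
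an edge $uv\in M$ with $u,v\notin Y$. For such an edge
$\rho(u,v)\le a(u)+a(v)+\gamma$. So the total weight in this case is at
most $a(X-Y)+O(\gamma)$.

Adding the five bounds gives $z(\LL)\le a(X)+O(\gamma)$.
\end{proof}

\begin{thm}\label{main2}
Let $\G$ be a $c$-Tutte graphing with $c<1/7$, almost none of whose
components has exactly two ends. Then $\G$ has a measurable perfect
matching.
\end{thm}

\begin{proof}
For $\gamma\le1$, Lemma~\ref{ineq} shows that the weighted Tutte set of
Theorem~\ref{dual} has value at most $6d$. So the matching $N$ of that
theorem satisfies $\eps(N)\le(6d+1)/K$, which we can make as small as
we please.

Put $\eps_j=\min(2^{-j},\eps_0(2^{-j}))$ for $j\ge1$, and choose a Borel
matching $M_1$ with $\eps(M_1)\le\eps_1$. Given $M_j$ with
$\eps(M_j)\le\eps_j$, apply Theorem~\ref{dual} with $M=M_j$ and
$\gamma=2^{-j}$. Take $K$ so large that the resulting matching
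$M_{j+1}$ has $\eps(M_{j+1})\le\eps_{j+1}$. By Lemma~\ref{stable},
$\mu(M_{j+1}-M_j)=O(2^{-j})$. The Borel--Cantelli lemma shows that, for
almost every vertex and all large $j$, the vertex is covered by an edge
of $M_{j+1}\cap M_j$. The edges that lie in all but finitely many $M_j$
therefore form a measurable perfect matching.
\end{proof}

We close with two problems. Our results do not decide the case
$1/7\le c<1$ for graphings that have no two-ended components and are
not uniformly nonamenable. Does Theorem~\ref{main2} hold for all $c<1$?
The bound $1/7$ is used only to make $\theta<1$ in Lemma~\ref{ineq}.
Secondly, the decay in Theorem~\ref{decay} is polynomial, whereas in
the bipartite setting of \cite{LN} it is exponential. What is its true
order?

\begin{thebibliography}{99}

\bibitem{AL} D. Aldous and R. Lyons, \emph{Processes on unimodular
random networks}, Electron. J. Probab. \textbf{12} (2007), 1454--1508.

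\bibitem{BPS} A. Bhattacharya, U. N. Peled and M. K. Srinivasan,
\emph{Alternating reachability}, arXiv:math/0511675.

\bibitem{BKS} M. Bowen, G. Kun and M. Sabok, \emph{Perfect matchings in
hyperfinite graphings}, arXiv:2106.01988.

\bibitem{CL} E. Cs\'oka and G. Lippner, \emph{Invariant random perfect
matchings in Cayley graphs}, Groups Geom. Dyn. \textbf{11} (2017),
211--243.

\bibitem{DP} R. Duan and S. Pettie, \emph{Linear-time approximation for
maximum weight matching}, J. ACM \textbf{61} (2014), Article 1.

\bibitem{E1} J. Edmonds, \emph{Paths, trees, and flowers}, Canad. J.
Math. \textbf{17} (1965), 449--467.

\bibitem{E2} J. Edmonds, \emph{Maximum matching and a polyhedron with
$0,1$-vertices}, J. Res. Nat. Bur. Standards \textbf{69B} (1965),
125--130.

\bibitem{EL} G. Elek and G. Lippner, \emph{Borel oracles. An analytical
approach to constant-time algorithms}, Proc. Amer. Math. Soc.
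\textbf{138} (2010), 2939--2947.

\bibitem{GT} H. N. Gabow and R. E. Tarjan, \emph{Faster scaling
algorithms for general graph-matching problems}, J. ACM \textbf{38}
(1991), 815--853.

\bibitem{HST} C. Higgins, P. Spaas and A. Tenenbaum, \emph{Spectral
theory for Borel pmp graphs}, arXiv:2602.05185.

\bibitem{HK} J. E. Hopcroft and R. M. Karp, \emph{An $n^{5/2}$
algorithm for maximum matchings in bipartite graphs}, SIAM J. Comput.
\textbf{2} (1973), 225--231.

\bibitem{KL} A. Kastner and C. Lyons, \emph{Baire measurable matchings
in non-amenable graphs}, arXiv:2310.20047.

\bibitem{KM} A. S. Kechris and B. D. Miller, \emph{Topics in Orbit
Equivalence}, Lecture Notes in Math. 1852, Springer, 2004.

\bibitem{K} G. Kun, \emph{The measurable Hall theorem fails for
treeings}, arXiv:2106.02013.

\bibitem{La} M. Laczkovich, \emph{Closed sets without measurable
matching}, Proc. Amer. Math. Soc. \textbf{103} (1988), 894--896.

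\bibitem{LN} R. Lyons and F. Nazarov, \emph{Perfect matchings as IID
factors on non-amenable groups}, European J. Combin. \textbf{32}
(2011), 1115--1125.

\bibitem{T} W. T. Tutte, \emph{The factorization of linear graphs}, J.
London Math. Soc. \textbf{22} (1947), 107--111.

\end{thebibliography}
\end{document}
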